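\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Exit}{Exit}

\begin{document}

\title{Lagrangian sections and line bundles at large volume}
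\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shende showed that mirror symmetry for the central fiber of a toric degeneration takes line bundles to embedded compact Lagrangians, which are spheres in the Calabi-Yau case. We give a simpler proof: smoothing the support function produces a Lagrangian section, and a section meets the mirror of each point exactly once.
\end{abstract}

\maketitle

\epigraph{And the crooked shall be made straight, and the rough places plain.}{Isaiah 40:4}

\section{Introduction}

Let $W$ be a Weinstein manifold whose wrapped Fukaya category is equivalent to the category of coherent sheaves on a proper variety $Y$. Such equivalences are usually established by computing with cocores, which are noncompact, and so they do not directly exhibit any compact Lagrangian. It is the compact Lagrangians, however, which persist in a compactification of $W$. One therefore wants to know that they account for the perfect complexes on $Y$, beginning with the line bundles. For toric boundaries, and line bundles restricted from the ambient toric variety, this is a main step in the proof of mirror symmetry for Batyrev pairs by Ganatra, Hanlon, Hicks, Pomerleano and Sheridan \cite{GHHPS}.

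A wider class of mirror pairs comes from the \emph{fanifolds} of Gammage and Shende \cite{GS2}. A closed fanifold $\Phi$ is a closed manifold $|\Phi|$, divided into contractible strata, with compatible identifications of the normal geometry of each stratum with a (possibly stacky) rational fan. Gluing the toric stacks of these fans gives a space $Y = \mathbf{T}(\Phi)$. Gluing their mirrors gives a Weinstein manifold $W = \mathbf{W}(\Phi)$, and there is an equivalence
\begin{equation} \label{mirror}
\Xi: \Coh(Y) \xrightarrow{\sim} \Fuk(W).
\end{equation}
Our purpose is to give a new proof of the following result of Shende.

\begin{theorem} \label{main} \cite[Thm.~3]{Shende}
If $\Phi$ is a closed fanifold whose fans are simplicial, then the image under \eqref{mirror} of any line bundle on $Y$ is a rank one local system on an embedded compact exact Lagrangian diffeomorphic to $|\Phi|$.
\end{theorem}

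As explained in \cite{Shende}, it follows that when $Y$ is a projective scheme, such Lagrangians split-generate the mirror of $\Perf(Y)$. For Calabi-Yau degenerations they are spheres.

The proof in \cite{Shende} moves a line bundle into degree zero by symplectic monodromy. It uses the families of toric skeleta and the noncharacteristic deformation theorem of \cite{Shende-toric}. It computes their monodromy on line bundles, compares two constructions of toric mirror symmetry, and glues the families into a family of Weinstein manifolds. Finally, it passes from microsheaves to compact Lagrangians by showing that the sheaf-Fukaya comparison respects Viterbo restriction.

We need none of these steps. We work in the single manifold $W$, which near its core has a Lagrangian fibration over $\Phi$. A partition of unity turns the support functions of a line bundle into a Lagrangian section (Proposition \ref{section}). The points of $Y$ are mirror to local systems on fibers (Lemma \ref{points}). A section meets a fiber once, so by Nakayama's lemma its mirror is a line bundle (Proposition \ref{line bundle}). To see that every line bundle arises, it then suffices to compute degrees on toric curves, which amounts to counting the intersections of two arcs in a cylinder.

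\begin{remark}
That fibers should be mirror to points, and sections to line bundles, is part of the picture of Strominger, Yau and Zaslow \cite{SYZ}. For toric varieties the sections were constructed by Abouzaid \cite{Abouzaid-toric}, and Hanlon \cite{Hanlon} obtains them by smoothing support functions; their sheaf-theoretic counterparts are in \cite{FLTZ1, Zhou}. A remark in \cite{Shende} suggests that the toric Lagrangians could be glued. We also take from \cite{Shende} the Lagrangian for the trivial bundle, and the separation of a line bundle into its degree and its gluing data. The observation added here is that the glued sections can be recognized by testing against points and curves, so that the mirror of a section never has to be computed on a toric variety of dimension greater than one.
\end{remark}

\vspace{2mm} {\bf Conventions.}
As in \cite{GS2, Shende}, all categories are ind-completed. Thus the compact objects of $\Coh$ are the bounded coherent complexes, and $\Fuk$ consists of modules over the wrapped Fukaya category. The coefficient ring $k$ is a field or $\Z$. Lagrangians carry gradings, so a shift of a Lagrangian brane is another brane on the same Lagrangian. We may and do assume that $\Phi$ is connected. Strata of codimension zero and one are called \emph{chambers} and \emph{walls}.

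\section{Mirror symmetry for fanifolds}

This section recalls the objects in \eqref{mirror} and the known properties of them which we use.

\vspace{2mm} \noindent {\bf The toric pieces.}
A stratum $F$ carries a finitely generated abelian group $N_F$, with torsion only in the stacky case, and a fan in $N_{F,\R}$. The fan is complete because $\Phi$ is closed. We write $X_F$ for the toric stack, $O_F$ for its open orbit, and $i_F: X_F \to Y$ for the natural finite map. The $O_F$ partition $Y$.

Put $T_F = \Hom(N_F, \R/\Z)$. This is a possibly disconnected group with Lie algebra $\Hom(N_F, \R)$. If a stratum $F'$ leaves $F$ along the cone $\sigma$, then $N_{F'}$ is a quotient of $N_F$, so $T_{F'}$ is identified with a subgroup $T_\sigma \subset T_F$. We call $t \in T_F$ \emph{generic} if it lies in no $T_\sigma$ with $\sigma \neq 0$, and we set
$$\Lambda_F = \bigcup_\sigma T_\sigma \times \sigma \subset T_F \times N_{F,\R} = T^*T_F.$$

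Line bundles on $X_F$ are classified by pairs $(\theta, \varphi)$. Here $\theta \in T_F$, the function $\varphi: N_{F,\R} \to \R$ is continuous and linear on each cone, and $\theta + d\varphi|_\sigma \in T_\sigma$ for every maximal cone $\sigma$. Pairs are taken modulo $(\theta, \varphi) \sim (\theta - m, \varphi + m)$ for linear functions $m$. When $N_F$ is a lattice one can take $\theta = 0$, and $\varphi$ is the usual support function. In general this restates the description of the Picard group by Gale duality \cite{BCS, FMN}. To restrict to $X_{F'}$, choose a representative with $\varphi|_\sigma = 0$. Then $\theta$ lies in $T_\sigma = T_{F'}$, and $\varphi$ descends from the star of $\sigma$ to $N_{F',\R}$.

Toric mirror symmetry \cite{FLTZ1, FLTZ2, Ku, GS1} is an equivalence $\kappa_F: \Coh(X_F) \cong \Sh_{\Lambda_F}(T_F)$ with the following properties.
\begin{itemize}
\item[(T1)] On sheaves pushed forward from $O_F$ it is, up to shift, the Fourier equivalence $\Coh(O_F) \cong \Loc(T_F)$. In particular, for a $k$-point $z$ of $O_F$, the sheaf $\cO_z := z_* k$ goes to a shifted rank one local system on $T_F$.
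\item[(T2)] If $F$ is a chamber, the line bundle $(\theta, 0)$ goes to the skyscraper at $\theta$. If $F$ is a wall, identify $N_{F,\R}$ with $\R$ and let $m_\pm$ be the slope of $\varphi$ on $\R_\pm$. Then $(\theta, \varphi)$ goes to the pushforward, along $m \mapsto \theta + m$, of $k_{(m_-, m_+)}[1]$ if $m_- < m_+$, and of $k_{[m_+, m_-]}$ otherwise.
\end{itemize}

\vspace{2mm} \noindent {\bf The Weinstein manifold.}
The manifold $(W, \lambda)$, with core $\LL$, is built in \cite[Thm.~4.1]{GS2} from one handle $T^*F \times T^*T_F$ for each stratum $F$. We use three features of the construction.
\begin{itemize}
\item[(W1)] Near $F \times T_F$, the pair $(W, \LL)$ is symplectomorphic to $(T^*F \times T^*T_F, F \times \Lambda_F)$. The projections of these charts to $F \times N_{F,\R}$ patch to a Lagrangian fibration $p$ from a neighborhood of $\LL$ to $\Phi$. Here a neighborhood of $F \times 0$, with coordinates $(x, y_F)$, is identified with a tubular neighborhood $\Phi_F$ of $F$. Near a point of $F \cap \Phi_G$, the coordinate $y_F$ is the image of $y_G$ under $N_{G,\R} \to N_{F,\R}$.
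\item[(W2)] For a point $x_F \in F$ in the middle of the handle, $\lambda$ is the standard form of the chart near $x_F \times T_F$.
\item[(W3)] The polarization used to define $\Fuk(W)$ is transverse to the fibers of $p$.
\end{itemize}
The projections patch because each handle is attached in coordinates obtained by splitting $N_{G,\R}$ into the span of a cone and the quotient $N_{F,\R}$. See also \cite[Rem.~4.5]{GS2} and \cite[Thm.~1.2]{Morimura-fibration}, where the fibration is extended over all of $W$.

By (W2), the Liouville flow extends
$$K_F = T^*_{x_F} F \times T_F \qquad \mbox{and} \qquad C_t = T^*_{x_F} F \times T^*_t T_F \quad (t \in T_F \mbox{ generic})$$
to properly embedded conic Lagrangians in $W$. They meet $\LL$ only in $x_F \times T_F$ and in $(x_F, t)$, respectively. Near $\LL$, the first is the fiber $p^{-1}(x_F)$. The $C_t$ are the cocores.

\vspace{2mm} \noindent {\bf The equivalence.}
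The neighborhood $\Phi_F$ determines a Weinstein sector $W_F \subset W$, namely $T^*F \times T^*T_F$ stopped at the ideal boundary of $F \times \Lambda_F$. We use the mirror symmetry of \cite[Sec.~5]{GS2} in its local form, as an isomorphism of cosheaves of categories on $\Phi$; for this formulation see \cite{Morimura-cover}.
\begin{itemize}
\item[(H)] Under pushforward and inclusion of sectors, $F \mapsto \Coh(X_F)$ and $F \mapsto \Fuk(W_F)$ are diagrams on $\Exit(\Phi)^{op}$, with colimits $\Coh(Y)$ and $\Fuk(W)$. The functor $\Xi$ is the colimit of a $k$-linear isomorphism of diagrams
$$\Coh(X_F) \cong \Sh_{\Lambda_F}(T_F) \cong \Fuk(W_F).$$
The first map is $\kappa_F(\cB_F \otimes -)$, where $\cB_F$ is a shifted line bundle whose value will not matter. The second is the comparison of \cite[Thms.~1.1, 1.4]{GPS3}. Under it, up to shift, $C_t$ corepresents the stalk at $t$ and the linking disks of the stop corepresent the microstalks.
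\end{itemize}
The comparison of \cite{GPS3} depends a priori on auxiliary choices. Lemma \ref{choices} shows that they have no effect on Theorem \ref{main}.

\section{Lagrangian sections}

Shrink the tubular neighborhoods so that $x_F \notin \Phi_G$ for $G \ne F$, and fix a partition of unity $\{\rho_F\}$ subordinate to $\{\Phi_F\}$. Then $\rho_F = 1$ near $x_F$.

Let $\cL$ be a line bundle on $Y$, and let $(\theta_F, \varphi_F)$ represent $i_F^* \cL$. Let $\varphi_F^\epsilon$ be the convolution of $\varphi_F$ with an even bump function of integral one, positive on the open $\epsilon$-ball and zero elsewhere. Regard both as functions on $\Phi_F$ by means of $y_F$, and put
$$h = \sum_F \rho_F \cdot (\varphi_F^\epsilon - \varphi_F).$$
Convolution with an even bump function fixes linear functions. So $h$ does not depend on the representatives, and it vanishes near any given compact subset of a chamber once $\epsilon$ is small.

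\begin{lemma} \label{estimate}
Each point $q$ of a stratum $F$ has a neighborhood on which, for all small $\epsilon$, the function $\varphi_F + h$ is smooth and its derivative $\partial_x h$ along $F$ is $O(\epsilon)$.
\end{lemma}
\begin{proof}
Near $q$, only strata $G$ with $q \in \Phi_G$ contribute to $h$. For such $G$, the point $y_G(q)$ is in the relative interior of a cone $\sigma$ along which $F$ leaves $G$. By the restriction rule, we may choose $\varphi_G$ to be the pullback of $\varphi_F$ on the star of $\sigma$. Then, near $q$ and for small $\epsilon$, we have $\varphi_G = \varphi_F$, and $\varphi_G^\epsilon$ is a smooth function of $y_F$ alone. It differs from $\varphi_F$ by $O(\epsilon)$, since $\varphi_G$ is Lipschitz. Hence
$$\varphi_F + h = \sum_G \rho_G \, \varphi_G^\epsilon, \qquad \partial_x h = \sum_G (\partial_x \rho_G)(\varphi_G^\epsilon - \varphi_F) = O(\epsilon),$$
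as required.
\end{proof}

For $\theta \in T_F$ and a smooth function $f(x,y)$, write $\theta + df$ for the section
$$(x, y) \mapsto (x, -\partial_x f; \ \theta + \partial_y f, y) \in T^*F \times T^*T_F.$$
It is Lagrangian, being the image of the constant section $\theta$ under the time one Hamiltonian flow of $f \circ p$.

\begin{proposition} \label{section}
For small $\epsilon$, the local sections $\theta_F + d(\varphi_F + h)$ glue to an exact Lagrangian section $L_\cL$ of $p$, lying in any prescribed neighborhood of $\LL$. Near $x_F$ it is $\theta_F + d\varphi_F^\epsilon$.
\end{proposition}
\begin{proof}
Let $q \in F$. The whole of $q \times T_F$ lies in $\LL$. So a neighborhood of $\LL$ contains every point of the chart which lies over a point close to $q$ and has small covector in $T^*F$, whatever its coordinate in $T_F$. By Lemma \ref{estimate}, our formula therefore defines a smooth section near $q$ with values in the prescribed neighborhood. Finitely many of these local sections cover $\Phi$, so one $\epsilon$ serves for all.

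Over a chamber $F'$, the restriction rule says that $\theta_F + d\varphi_F$ is the sheet $F' \times \theta_{F'}$ of $\LL$. Our section is the image of this sheet under the time one flow of $h \circ p$; the trajectories stay in the chart because $\partial_x h$ is small. This description does not involve $F$. Thus the local sections agree over the chambers, and by continuity they agree everywhere. The formula near $x_F$ holds because $\rho_F = 1$ there.

It remains to check exactness. Walls are connected, so $H_1(\Phi)$ is generated by finitely many loops which stay in the chambers except to cross walls $F$ along short normal segments through $x_F$. Away from these segments $h = 0$, so the lift of such a loop runs in $\LL$, along which $\lambda$ vanishes. Each segment contributes
$$\pm \int y \, dt = \pm \int y \, (\varphi_F^\epsilon)''(y) \, dy$$
to the period of $\lambda$. This is zero because $(\varphi_F^\epsilon)''$ is a multiple of the even bump function.
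\end{proof}

Being a section, $L_\cL$ is embedded and diffeomorphic to $|\Phi|$. The Lagrangian planes transverse to a fiber form a contractible space, so by (W3) the tangent bundle of $L_\cL$ is canonically homotopic to the polarization. This supplies grading and orientation data \cite[Sec.~5.3]{GPS3}, and makes $L_\cL$ an object of the wrapped Fukaya category.

We will test it against the $K_F$, and against one cocore $C_t$ for each component of the generic locus of each $T_F$. We always take $L_\cL$ so close to $\LL$ that it meets these finitely many Lagrangians only where it is given by $\theta_F + d\varphi_F^\epsilon$ and they are given by their defining formulas.

\section{Points and fibers}

\begin{lemma} \label{points}
Let $k$ be a field and $z$ a $k$-point of $O_F$. Then $\Xi(\cO_z)$ is a rank one local system on $K_F$.
\end{lemma}
\begin{proof}
By (H) it suffices to prove this in $W_F$. As $F$ is contractible, the K\"unneth and generation theorems of \cite{GPS2} show that the product with $T^*_{x_F} F$ is an equivalence
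$$\Fuk(T^*T_F, \partial_\infty \Lambda_F) \xrightarrow{\sim} \Fuk(W_F).$$
By (T1) and (H), the module on the left which corresponds to $\cO_z$ vanishes on linking disks and has rank one on cotangent fibers. By stop removal \cite{GPS2}, it is pulled back from a module over the fully wrapped category of $T^*T_F$.

On each component of $T^*T_F$, that category is generated by a cotangent fiber, whose endomorphisms are the group ring of the fundamental group \cite{Abouzaid-cotangent}. Its rank one modules are thus shifted characters, and are represented by rank one local systems on the zero section. The zero section is compact, so Floer cohomology with it is unaffected by the stop. Hence the same brane represents our module. Now take its product with $T^*_{x_F} F$.
\end{proof}

\begin{proposition} \label{line bundle}
The object $E_\cL := \Xi^{-1}(L_\cL)$ is a shifted line bundle.
\end{proposition}
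\begin{proof}
A Lagrangian is a compact object of $\Fuk(W)$, so $E_\cL$ is a bounded coherent complex. Let $z$ be a geometric point of $Y$, say in $O_F$. After extending scalars we may assume that $k$ is a field and $z$ a $k$-point. The section $L_\cL$ meets the fiber $K_F$ transversely in one point, and there is no wrapping since $L_\cL$ is compact. So by Lemma \ref{points},
$$\Hom(E_\cL, \cO_z) = (z^* E_\cL)^\vee$$
has total dimension one. The minimal free resolution of $E_\cL$ over each local ring of an atlas of $Y$ therefore consists of a single term, of rank one. Its degree is locally constant, hence constant.
\end{proof}

\section{Proof of Theorem \ref{main}}

We must show that the sections, with their local systems, exhaust the line bundles. We first record the degree of a line bundle $\cL$ as a function $w_\cL$ on the generic points $t \in T_F$, where $F$ runs over chambers and walls.

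For a chamber, $w_\cL(t)$ is $1$ if $t = \theta_F$ and $0$ otherwise. For a wall, $w_\cL(t)$ is the signed number of times that $\theta_F + m$ passes through $t$ as $m$ moves from $m_-$ to $m_+$. The ends of this path are not generic, so $w_\cL$ is locally constant.

\begin{lemma} \label{same degree}
If $w_\cL = w_\cM$, then $i_F^* \cL \cong i_F^* \cM$ for every stratum $F$.
\end{lemma}
\begin{proof}
The function $w$ determines $\theta$ on each chamber. On each wall it determines the bend $m_+ - m_-$, which is its integral. Let $(\theta, \varphi)$ represent $i_F^*(\cL \otimes \cM^{-1})$. Then $\varphi$ bends along no cone of codimension one. As the fan is complete, $\varphi$ is linear, and we may take $\varphi = 0$. Restricting to an adjacent chamber now gives $\theta = 0$.
\end{proof}

By Proposition \ref{line bundle}, for each $\cL$ there are a line bundle $\cL'$ and an integer $j$ such that
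\begin{equation} \label{prime}
E_\cL \cong \cL' \otimes E_\cO [j].
\end{equation}
Performing the operation $\cL \mapsto \cL'$ twice will spare us any comparison of sign conventions.

\begin{lemma} \label{degree}
We have $w_{\cL''} = w_\cL$.
\end{lemma}
\begin{proof}
Let $F$ be a chamber or a wall. We compute the Euler characteristic of $\Hom(C_t, L_\cL)$ in two ways.

First we count intersection points, which are the solutions $y$ of $\theta_F + d\varphi_F^\epsilon(y) = t$. For a chamber there is one if $t = \theta_F$ and none otherwise. For a wall, $(\varphi_F^\epsilon)'$ moves monotonically from $m_-$ to $m_+$. So there are $|w_\cL(t)|$ transverse intersection points, all of one parity, and this parity changes with the sign of $m_+ - m_-$. In either case
\begin{equation} \label{A count}
\chi \Hom(C_t, L_\cL) = \pm w_\cL(t),
\end{equation}
with a sign independent of $\cL$.

Next, for $E \in \Coh(Y)$ put $\cF_F(E) = \kappa_F(\cB_F \otimes i_F^! E)$. By (H) and adjunction, $\Hom(C_t, \Xi E)$ is a fixed shift of the stalk of $\cF_F(E)$ at $t$. Consider $E = E_\cO$. Over a chamber, $L_\cO$ meets $C_0$ once and misses the other cocores, so $\cF_F(E_\cO)$ is a shifted rank one skyscraper at $0$. Over a wall, $L_\cO$ misses all the $C_t$, so $\cF_F(E_\cO)$ has finite support. Its microstalks are computed by the linking disks, which are the cocores of the adjacent chambers. So it too is a shifted rank one skyscraper at $0$.

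By (T2), this says that $\cB_F \otimes i_F^! E_\cO$ is a shift of $\cO$. Hence for every line bundle $\cM$, the sheaf $\cF_F(\cM \otimes E_\cO)$ is a fixed shift of $\kappa_F(i_F^* \cM)$. Reading off its stalks from (T2) gives
\begin{equation} \label{B count}
\chi \Hom(C_t, \Xi(\cM \otimes E_\cO)) = \pm w_\cM(t),
\end{equation}
with a sign independent of $\cM$.

By \eqref{prime}, \eqref{A count} and \eqref{B count}, we have $w_{\cL'}(t) = (-1)^j \delta(t) \, w_\cL(t)$, where $\delta(t) = \pm 1$ does not depend on $\cL$. Applying this twice, $w_{\cL''}$ equals $w_\cL$ or $-w_\cL$. The values on a chamber rule out the second possibility.
\end{proof}

Since $W$ retracts to $\LL$, a rank one local system $\xi$ on $\Phi$ pulls back to $W$. It then acts on $\Fuk(W)$, by tensoring the local system on each Lagrangian.

\begin{lemma} \label{twist}
Let $\cN$ be a line bundle on $Y$ which is trivial on every $X_F$. Then there is a rank one local system $\xi$ on $\Phi$ such that $\Xi(\cN \otimes E) \cong \xi \otimes \Xi(E)$ for all $E$.
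\end{lemma}
\begin{proof}
The $k$-modules $\xi_F = H^0(X_F, i_F^* \cN)$ are free of rank one, and the restriction maps between them are isomorphisms. They therefore form a local system $\xi$ on $\Phi$. We have $i_F^* \cN = \xi_F \otimes_k \cO$, compatibly with restriction. So $\cN$ acts on the diagram $F \mapsto \Coh(X_F)$ by the functors $\xi_F \otimes_k -$.

The pullback of $\xi$ to $W_F$ is constant with fiber $\xi_F$, compatibly with inclusions of sectors. So $\xi$ acts on the diagram $F \mapsto \Fuk(W_F)$ by the same formula. The isomorphism of diagrams in (H) is $k$-linear, and hence intertwines the two actions.
\end{proof}

We can now prove Theorem \ref{main}. Since $E_\cO$ is a shifted line bundle, every line bundle on $Y$ is a shift of $\cL \otimes E_\cO$ for some $\cL$. By Lemmas \ref{degree} and \ref{same degree}, we have $\cL = \cN \otimes \cL''$ with $\cN$ trivial on every $X_F$. By Lemma \ref{twist} and \eqref{prime}, up to shift,
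$$\Xi(\cL \otimes E_\cO) \cong \xi \otimes \Xi(\cL'' \otimes E_\cO) \cong \xi \otimes L_{\cL'}.$$
This is a rank one local system on the section $L_{\cL'}$, which is compact, exact, embedded, and diffeomorphic to $|\Phi|$. $\square$

\vspace{2mm}

Finally, we return to the choices in the sheaf-Fukaya comparison. One may identify $\Coh(Y)$ with microsheaves on $\LL$ as in \cite{GS2}, and then apply \cite[Thm.~1.4]{GPS3} once, to all of $W$, with any auxiliary data. The resulting equivalence $\Xi_1$ again matches cocores with corepresentatives of microstalks. The next lemma, an argument with point objects in the spirit of \cite{BO}, thus applies to $\Theta = \Xi^{-1} \Xi_1$. It shows that Theorem \ref{main} for $\Xi$ implies Theorem \ref{main} for $\Xi_1$.

\begin{lemma} \label{choices}
Let $\Theta$ be a $k$-linear autoequivalence of $\Coh(Y)$ which fixes the mirror of each cocore up to shift. Then $\Theta$ takes line bundles to shifted line bundles.
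\end{lemma}
\begin{proof}
As in Proposition \ref{line bundle}, we may assume that $k$ is an algebraically closed field. For $z \in O_F$, the sheaf $\cO_z$ is a sum of simple sheaves $S_{z,c}$. They are indexed by the characters $c$ of the stabilizer, or equivalently by the components of $T_F$. We show by induction on $\dim O_F$ that, for each $c$, the functor $\Theta$ permutes the $S_{z,c}$ with $z \in O_F$, up to shift.

The complexes supported on $\partial O_F = \overline{O_F} \setminus O_F$ are generated by mirrors of cocores, so $\Theta$ descends to $\Coh(Y \setminus \partial O_F)$. There, by (T1), the mirror of a cocore in the component $c$ becomes a shift of a line bundle $A$ on $O_F$ with character $c$. So $\Theta$ induces an automorphism of $\End^0(A)$, which is the coordinate ring of a torus. The sheaf $S_{z,c} = A / \mathfrak{m}_z A$ is obtained from $A$ by taking successive cones on a regular sequence. Hence, away from $\partial O_F$, the complex $\Theta S_{z,c}$ is a shift of $S_{z',c}$, where $z \mapsto z'$ is a bijection. By induction, $\Theta S_{z,c}$ has no morphisms of any degree to simple sheaves on $\partial O_F$, so its support misses $\partial O_F$. This completes the induction.

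For a line bundle $\cL$, the total dimension of $\Hom(\cL, S_{z,c})$ is independent of $z \in O_F$. It therefore equals that of $\Hom(\Theta \cL, S_{z,c})$. Summing over $c$, we find that $\Hom(\Theta \cL, \cO_z)$ has total dimension one, and we conclude as in Proposition \ref{line bundle}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abouzaid-toric} M.~Abouzaid, \emph{Morse homology, tropical geometry, and homological mirror symmetry for toric varieties}, Selecta Math. 15 (2009).

\bibitem{Abouzaid-cotangent} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. 228 (2011).

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).

\bibitem{BCS} L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005).

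\bibitem{FLTZ1} B.~Fang, C.-C.~M.~Liu, D.~Treumann, and E.~Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. 186 (2011).

\bibitem{FLTZ2} B.~Fang, C.-C.~M.~Liu, D.~Treumann, and E.~Zaslow, \emph{The coherent-constructible correspondence for toric Deligne-Mumford stacks}, Int. Math. Res. Not. (2014).

\bibitem{FMN} B.~Fantechi, E.~Mann, and F.~Nironi, \emph{Smooth toric Deligne-Mumford stacks}, J. Reine Angew. Math. 648 (2010).

\bibitem{GS1} B.~Gammage and V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).

\bibitem{GS2} B.~Gammage and V.~Shende, \emph{Homological mirror symmetry at large volume}, Tunis. J. Math. 5 (2023).

\bibitem{GHHPS} S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano, and N.~Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem{GPS2} S.~Ganatra, J.~Pardon, and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

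\bibitem{GPS3} S.~Ganatra, J.~Pardon, and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem{Hanlon} A.~Hanlon, \emph{Monodromy of monomially admissible Fukaya-Seidel categories mirror to toric varieties}, Adv. Math. 350 (2019).

\bibitem{Ku} T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020).

\bibitem{Morimura-fibration} H.~Morimura, \emph{Large volume limit fibrations over fanifolds}, arXiv:2312.17604.

\bibitem{Morimura-cover} H.~Morimura, \emph{Sectorial covers over fanifolds}, arXiv:2310.10084.

\bibitem{Shende-toric} V.~Shende, \emph{Toric mirror symmetry revisited}, C. R. Math. 360 (2022).

\bibitem{Shende} V.~Shende, \emph{Toric mirror monodromies and Lagrangian spheres}, arXiv:2409.08261.

\bibitem{SYZ} A.~Strominger, S.-T.~Yau, and E.~Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B 479 (1996).

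\bibitem{Zhou} P.~Zhou, \emph{Twisted polytope sheaves and coherent-constructible correspondence for toric varieties}, arXiv:1701.00689.

\end{thebibliography}

\end{document}
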